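\documentclass[a4paper,12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\title{Connection problem for the tau-function of the sine-Gordon reduction of Painlev\'e III via a Wronskian identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the formula, conjectured by Its, Lisovyy and Tykhyy and proved by Its and Prokhorov, for the constant that links the small and large $x$ asymptotics of the Painlev\'e III tau-function. In the variable $\tan(u/4)$, the variation of the tau-function with respect to the Cauchy data is governed by a Wronskian, and the leading asymptotics of $u$ suffices to evaluate it. The argument covers the whole parameter domain at once. It uses no extended Jimbo--Miwa--Ueno form, no subleading terms and no dilogarithms.

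\section{Introduction}

The radial sine-Gordon equation
\begin{equation}\label{P3}
u''+\frac{u'}{x}+\sin u=0
\end{equation}
is a form of the third Painlev\'e equation. Its {\it tau-function} is determined, up to a constant factor, by
\begin{equation}\label{tau}
(\ln\tau)'=-\frac14\mathcal H,\qquad \mathcal H=\frac{x u'^2}{2}-x\cos u .
\end{equation}
By the Painlev\'e property, $e^{iu}$ is meromorphic and $\tau$ is holomorphic in $\Re x>0$ (see \cite{Ok,FIKN}). It therefore does not matter how one goes around the singular points of $u$ on the positive axis.

We first describe the solutions to be studied. Let
\begin{equation}\label{D}
D=\Bigl\{(\sigma,\eta)\in\mathbb C^2:\ 0<\Re\sigma<\frac12,\quad \sin2\pi\eta\ne0,\quad
\Bigl|\arg\frac{\sin2\pi\eta}{\sin2\pi\sigma}\Bigr|<\frac\pi2\Bigr\}.
\end{equation}
To a point of $D$ we attach the Cauchy data
\begin{equation}\label{ab}
\alpha=i(2-8\sigma),\qquad
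\beta=-\pi+4\pi\eta-\alpha\ln8-2i\ln\frac{\Gamma(1-2\sigma)}{\Gamma(2\sigma)},
\end{equation}
where the last logarithm vanishes at $\sigma=\frac14$, and the solution of (\ref{P3}) with
\begin{equation}\label{zero}
u(x)=\alpha\ln x+\beta+O\bigl(x^{2-|\Im\alpha|}\bigr),\qquad x\to0 .
\end{equation}
Note that $|\Im\alpha|<2$. Define holomorphic functions $\nu$, $b_\pm$ on $D$ by $|\Im\nu|<\frac12$ and
\begin{equation}\label{conn}
e^{\pi\nu}=\frac{\sin2\pi\eta}{\sin2\pi\sigma},\qquad
b_\pm=-e^{\frac{\pi\nu}2\mp\frac{i\pi}4}\,2^{1\pm2i\nu}\,\frac{\Gamma(1\mp i\nu)}{\sqrt{2\pi}}\,
\frac{\sin2\pi(\sigma\mp\eta)}{\sin2\pi\eta}.
\end{equation}
They satisfy $b_+b_-=-4\nu$. The classical {\it connection formulae} of Novokshenov \cite{Nov} (see also \cite{IN,Kit,FIKN,Niles}) state that, for each fixed point of $D$, the solution $u$ is regular for large real $x$ and
\begin{equation}\label{inf}
u(x)=\frac{b_+e^{i\theta}+b_-e^{-i\theta}}{\sqrt x}+O\bigl(x^{3|\Im\nu|-3/2}\bigr)\pmod{2\pi},
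\qquad \theta=x+\nu\ln x,
\end{equation}
as $x\to+\infty$. Like the earlier proofs, ours starts from this result. We do not assume that (\ref{inf}) is uniform in the parameters, or that it can be differentiated.

The connection problem for $\tau$ asks for the ratio of the constants in
\begin{equation}\label{C}
\tau(x)\sim C_0\,x^{-\alpha^2/8}\quad(x\to0),\qquad
\tau(x)\sim C_\infty\,x^{\nu^2}e^{x^2/8+2\nu x}\quad(x\to+\infty).
\end{equation}
For the one-parameter family of solutions that occurs in the Ising model, which lies outside $D$, the corresponding constant was found by Tracy \cite{T}. For generic solutions the answer was conjectured by Its, Lisovyy and Tykhyy \cite{ILT} and proved by Its and Prokhorov \cite{IP}. To state it, let $G$ be the Barnes function, and put
\[
\hat G(z)=\frac{G(1+z)}{G(1-z)},\qquad z_\pm=\sigma+\eta+\frac{1\pm i\nu}{2}.
\]

\begin{theorem}[\cite{IP}]\label{main}
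For every $(\sigma,\eta)\in D$ the asymptotics (\ref{C}) hold, and
\begin{multline}\label{answer}
\frac{C_\infty}{C_0}=\frac{2^{3/2}e^{-i\pi/4}}{\pi\,G(\frac12)^4}\,(2\pi)^{i\nu}\,
2^{2\nu^2+24\sigma^2-12\sigma}\,e^{2\pi i(\eta^2-2\sigma\eta-\sigma^2+2\eta-\sigma)}\\
\times\frac{\Gamma(1-2\sigma)}{\Gamma(2\sigma)}
\left(G(1+i\nu)\,G(1+2\sigma)\,G(1-2\sigma)\,\frac{\hat G(z_-)}{\hat G(z_+)}\right)^{2}.
\end{multline}
Where the last quotient is indeterminate, it is defined by continuity.
\end{theorem}

The proof in \cite{IP} has four parts. The Malgrange--Bertola form of a Riemann--Hilbert problem is expressed through $u$. An expansion of $u$ with two further orders of terms, and its derivatives in the parameters, are substituted into this form under the restrictions $|\Im\nu|<\frac16$, $|\Im\alpha|<1$. The result is integrated by means of the dilogarithmic generating function of \cite{ILT}. Finally, the restrictions are lifted by the general theory of analytic dependence on monodromy data.

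It was observed in \cite[Section 7]{IP} that the first part can be replaced by the variational formula for the classical action. This idea goes back to Lukyanov and Zamolodchikov \cite{LZ}. It was developed in \cite{IP2,Pr}, and Bothner \cite{Bo} used it for a short derivation of Tracy's constant. For related work on other Painlev\'e equations see \cite{ILP,ILTZ}. The action does not by itself remove the other three parts. In particular, $\ln\tau$ differs from a multiple of the action by a multiple of $x\mathcal H$, and to expand $x\mathcal H$ up to $o(1)$ one needs the subleading terms of $u$.

We also start from the action identity (Section \ref{s2}), and then proceed differently in three ways.
\begin{itemize}
\item We never expand $x\mathcal H$. Instead, we read the identity as a first order linear equation for the variation of $\ln\tau$, and solve it.
\item We pass to $f=\tan(u/4)$ (Section \ref{s3}). The inhomogeneous term of the equation then becomes a Wronskian, from which the oscillations cancel. The leading term of $f$ now suffices on all of $D$.
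\item We differentiate (\ref{answer}) directly (Section \ref{s4}). This takes a few lines, because $\sin\pi z_\pm$ are simple multiples of $b_-$.
\end{itemize}
The substitution $u=4\arctan f$ is familiar from Hirota's method \cite{H}. The accompanying function $\tau\cos^2(u/4)$ is the analogue of the squared low temperature Ising scaling function (see \cite{T,Bo}). Any argument of this kind needs uniformity in the parameters, and in the Appendix we deduce it from (\ref{inf}) by a Gronwall estimate.

\section{The Action Identity}\label{s2}

Throughout, a prime denotes $\partial/\partial x$, and $d$ denotes the differential in $(\sigma,\eta)$ at fixed $x$. By Cauchy's inequalities, $d$ may be applied to any locally uniform estimate of a function holomorphic in $(\sigma,\eta)$. We do this without further comment.

The remainder $r=u-\alpha\ln x-\beta$ is the fixed point of the map
\[
r\longmapsto-\int_0^x t\ln\frac xt\,\sin\bigl(\alpha\ln t+\beta+r(t)\bigr)\,dt .
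\]
For small $x_0$, chosen locally uniformly in $D$, this map is a contraction of the unit ball of bounded continuous functions on $(0,x_0]$. Hence $r$ is holomorphic in the parameters, and $r$ and $xr'$ are $O(x^\varepsilon)$ locally uniformly, for some $\varepsilon>0$. Put
\begin{equation}\label{L}
L=\ln\tau-\frac{x^2}8,\qquad\mbox{so that}\qquad L'=-\frac x4\Bigl(\frac{u'^2}2+1-\cos u\Bigr).
\end{equation}
Then $xL'=-\alpha^2/8+O(x^\varepsilon)$. This gives the first formula in (\ref{C}), and from now on we normalize $\tau$ by $C_0=1$. Thus, locally uniformly as $x\to0$,
\begin{equation}\label{small}
L-xL'=\frac{\alpha^2}8(1-\ln x)+O(x^\varepsilon),\qquad
xu'\,du=\alpha\ln x\,d\alpha+\alpha\,d\beta+o(1).
\end{equation}
By continuation along a path in the $x$-plane, $u$ and $L$ are locally holomorphic in the parameters at every regular point of $u$.

The next lemma is the variational formula for the action, cf.\ \cite{IP,IP2,Bo}.

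\begin{lemma}\label{l1}
At every regular point of $u$,
\begin{equation}\label{action}
d(L-xL')+\frac14\,xu'\,du=\omega_0,\qquad \omega_0:=\frac\alpha4\,d(\alpha+\beta).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{L}) and (\ref{P3}), $(L-xL')'=-xL''=\frac x4\bigl(1-\cos u-\frac12u'^2\bigr)$. The differential of this expression is
\[
\frac x4\bigl(\sin u\,du-u'\,du'\bigr)=-\frac14\bigl(xu'\,du\bigr)'.
\]
So the left side of (\ref{action}) does not depend on $x$. By (\ref{small}), it tends to $\omega_0$ as $x\to0$.
\end{proof}

\section{The Wronskian Form of the Identity}\label{s3}

Adding a multiple of $2\pi$ to $u$ affects neither (\ref{P3}), nor $\tau$, nor (\ref{action}). For large $x$ we choose this multiple so that $u\to0$, and we set
\[
f=\tan\frac u4,\qquad h=1+f^2,\qquad g_\pm=\sqrt x\,(f\mp if'),\qquad T=L-\ln h,\qquad K=\frac12T'.
\]
Since $u'=4f'/h$ and $1-\cos u=8f^2/h^2$, formula (\ref{L}) gives
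\begin{equation}\label{K}
K=-\frac{g_+g_-}{h^2}-\frac{ff'}h,\qquad g_+g_-=x(f^2+f'^2).
\end{equation}

\begin{lemma}\label{l2}
We have
\begin{equation}\label{wr}
d(T-xT')=\omega_0-\frac{i\,(g_+dg_--g_-dg_+)+2f\,df}{h}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l1}, $d(T-xT')=\omega_0-\frac14xu'du+x(d\ln h)'-d\ln h$. Here
\[
\frac14u'du=\frac{4f'df}{h^2},\qquad d\ln h=\frac{2f\,df}h,\qquad
(d\ln h)'=\frac{2f\,df'}h+\frac{2(1-f^2)f'df}{h^2}.
\]
Therefore $-\frac14xu'du+x(d\ln h)'=2x(f\,df'-f'df)/h$. Finally, $2x(f\,df'-f'df)=-i(g_+dg_--g_-dg_+)$.
\end{proof}

To evaluate the Wronskian we need (\ref{inf}) in the following form, which is derived in the Appendix.

\begin{proposition}\label{prop}
Every point of $D$ has a neighborhood $U$ on which $f$ is holomorphic in the parameters for all sufficiently large $x$, and on which, uniformly and for some $\varepsilon>0$,
\begin{equation}\label{g}
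g_\pm=\frac12e^{\pm i\theta}\bigl(b_\pm+O(x^{-\varepsilon})\bigr),\qquad x\to+\infty .
\end{equation}
\end{proposition}

Since $|\Im\nu|<\frac12$ and $b_+b_-=-4\nu$, it follows from (\ref{g}) and (\ref{K}), after decreasing $U$ and $\varepsilon$, that
\begin{equation}\label{cor}
f,\,f'=O(x^{-\varepsilon}),\qquad K=\nu+O(x^{-\varepsilon}).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{s4}

{\it The differential of $\ln C_\infty$.}
Substitute (\ref{g}) into (\ref{wr}). The exponentials cancel. Since $d\theta=\ln x\,d\nu$ and $b_+b_-=-4\nu$, we get, locally uniformly,
\[
d(T-xT')=\omega_0+\ln x\;d(\nu^2)-\frac i4(b_+db_--b_-db_+)+o(1).
\]
In terms of $M=T-2\nu x-\nu^2\ln x$ this reads
\begin{equation}\label{ode}
dM-x\,dM'=\omega_0+\omega_\infty+o(1),\qquad
\omega_\infty:=d(\nu^2)-\frac i4(b_+db_--b_-db_+).
\end{equation}
The left side equals $-x^2(dM/x)'$. By (\ref{cor}), $M'\to0$ uniformly, so $dM'\to0$ and $dM/x\to0$. Integration from infinity gives
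\[
dM=x\int_x^\infty\bigl(\omega_0+\omega_\infty+o(1)\bigr)\frac{dt}{t^2}=\omega_0+\omega_\infty+o(1).
\]
Now put $F=\tau\,x^{-\nu^2}e^{-x^2/8-2\nu x}=he^{M}$. As $d\ln h\to0$, we have proved that
\begin{equation}\label{dF}
d\ln F\to\omega_0+\omega_\infty\qquad\mbox{locally uniformly in $D$, as } x\to+\infty .
\end{equation}

Every point of $D$ can be joined within $D$ to one of the points $P_n=(\frac14,\frac14+n)$, $n\in\mathbb Z$. Indeed, $\Re\sin2\pi\sigma>0$, so the half-plane $\Re(w/\sin2\pi\sigma)>0$ contains $w=1$ but not $w=-1$. Keeping $\sigma$ fixed, move $w=\sin2\pi\eta$ along a segment to $1$, and then move $\sigma$ to $\frac14$.

At $P_n$ we have $u\equiv4\pi n$, $\nu=0$ and $F\equiv1$. Integrating (\ref{dF}) along paths from these points, we see that $C_\infty=\lim F$ exists on all of $D$, is holomorphic and nonzero, and satisfies
\begin{equation}\label{dC}
d\ln C_\infty=\omega_0+\omega_\infty,\qquad C_\infty(P_n)=1 .
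\end{equation}

\medskip\noindent
{\it The differential of the right side of (\ref{answer}).}
This function is meromorphic on $D$. Write it as $R=c\,e^{2\pi iq}R_0R_\infty$, where $c$ is the numerical factor, $q=\eta^2-2\sigma\eta-\sigma^2+2\eta-\sigma$, and
\begin{gather*}
R_0=2^{24\sigma^2-12\sigma}\,\frac{\Gamma(1-2\sigma)}{\Gamma(2\sigma)}\,G(1+2\sigma)^2G(1-2\sigma)^2,\\
R_\infty=(2\pi)^{i\nu}\,2^{2\nu^2}\,G(1+i\nu)^2\,\frac{\hat G(z_-)^2}{\hat G(z_+)^2}.
\end{gather*}
We use the derivative of \cite[(5.17.4)]{DLMF} and its consequence under the reflection formula:
\begin{gather}
d\ln G(1+z)=z\,d\ln\Gamma(1+z)+\Bigl(\frac{\ln2\pi-1}2-z\Bigr)dz,\label{G1}\\
d\ln\hat G(z)=\ln(2\pi)\,dz-z\,d\ln\sin\pi z.\label{G2}
\end{gather}
From (\ref{G1}) and (\ref{ab}),
\begin{equation}\label{R0}
d\ln R_0=(1-4\sigma)\Bigl[(4-12\ln2)\,d\sigma+d\ln\frac{\Gamma(1-2\sigma)}{\Gamma(2\sigma)}\Bigr]
=\omega_0-2\pi i(1-4\sigma)\,d\eta .
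\end{equation}
Next, the definition of $\nu$ gives the following identity, which also appears in \cite{ILT}:
\[
2\sin\pi z_\pm=e^{\frac{\pi\nu}2\pm i\pi(\sigma-\eta)}\bigl(e^{-\pi\nu\pm2\pi i\eta}+e^{\mp2\pi i\sigma}\bigr)
=e^{\frac{\pi\nu}2\pm i\pi(\sigma-\eta)}\,\frac{\sin2\pi(\sigma+\eta)}{\sin2\pi\eta}.
\]
By (\ref{conn}), this is a constant times $e^{\pm i\pi(\sigma-\eta)}\,2^{2i\nu}b_-/\Gamma(1+i\nu)$. Since $z_+-z_-=i\nu$, formulae (\ref{G2}) and (\ref{G1}) yield
\begin{gather*}
2\,d\ln\frac{\hat G(z_-)}{\hat G(z_+)}=-2i\ln(2\pi)\,d\nu+2\pi i(z_++z_-)\,d(\sigma-\eta)
+2i\nu\,d\ln\frac{2^{2i\nu}b_-}{\Gamma(1+i\nu)},\\
2\,d\ln G(1+i\nu)=2i\nu\,d\ln\Gamma(1+i\nu)+i(\ln2\pi-1)\,d\nu+d(\nu^2).
\end{gather*}
On the other hand, $b_+b_-=-4\nu$ implies $\omega_\infty=d(\nu^2)-i\,d\nu+2i\nu\,d\ln b_-$. Hence
\begin{equation}\label{Rinf}
d\ln R_\infty=\omega_\infty+2\pi i(2\sigma+2\eta+1)\,d(\sigma-\eta).
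\end{equation}
The last terms of (\ref{R0}) and (\ref{Rinf}) add up to $-2\pi i\,dq$. So $d\ln R=\omega_0+\omega_\infty$ on a dense open set, and by (\ref{dC}) the ratio $R/C_\infty$ is constant on each component of $D$.

To find the constant, approach $P_n$ along the line $\eta=\sigma+n$. On this line $\nu=0$ and $R_\infty=1$. As $\sigma\to\frac14$ we have $e^{2\pi iq}\to e^{i\pi/4}$ and $R_0\to2^{-3/2}\pi\,G(\frac12)^4$, because $G(\frac32)=\sqrt\pi\,G(\frac12)$. Thus $R\to1=C_\infty(P_n)$, and $R=C_\infty$ throughout $D$. \qed

\section{Appendix. The Derivation of Estimate (\ref{g})}

In terms of $f$, equation (\ref{P3}) is
\begin{equation}\label{feq}
f''+\frac{f'}x+f=\frac{2f(f^2+f'^2)}h .
\end{equation}
It implies
\[
\Bigl(\frac{g_+g_-}{h^2}\Bigr)'=\frac{f^2-f'^2}{h^2},\qquad
\Bigl(\frac{ff'}h\Bigr)'=\frac{f'^2-f^2}h+\frac{2f^4}{h^2}-\frac{ff'}{xh}.
\]
Adding these and using (\ref{K}), we obtain the first of the equations
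\begin{equation}\label{sys}
xK'=Kf^2+ff',\qquad f''+\frac{f'}x+\Bigl(1+\frac{2K}x+2K'\Bigr)f=0 .
\end{equation}
The second is (\ref{feq}), since $(xK)'=hK+ff'=-x(f^2+f'^2)/h$.

So $f$ solves a linear equation with a slowly varying frequency. We introduce the usual Liouville--Green variables
\[
\phi=\sqrt x\,f,\qquad
\psi_\pm=\Bigl(1+\frac Kx\Bigr)\phi\mp i\phi'=g_\pm+\Bigl(K\mp\frac i2\Bigr)\frac\phi x,\qquad
N^2=|\psi_+|^2+|\psi_-|^2 .
\]
By (\ref{sys}),
\[
\psi_\pm'=\pm i\Bigl(1+\frac Kx\Bigr)\psi_\pm
+\Bigl[\Bigl(\frac Kx\Bigr)'\pm2iK'\pm i\,\frac{1-4K^2}{4x^2}\Bigr]\phi .
\]
Suppose that $K=O(1)$ and $N=O(x^\gamma)$ on an interval of large $x$, where $0\le\gamma<\frac12$. Then $\phi,\phi'=O(N)$ and $f,f'=O(x^{\gamma-1/2})$, and consequently
\begin{gather}
K'=O(x^{2\gamma-2}),\qquad g_+g_-=-K+O(x^{2\gamma-1}),\qquad \psi_\pm-g_\pm=O(x^{\gamma-1}),\label{e1}\\
\psi_\pm'=\pm i\Bigl(1+\frac Kx\Bigr)\psi_\pm+O(x^{2\gamma-2}N).\label{e2}
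\end{gather}
The implied constants depend only on those in the two assumed bounds.

\medskip\noindent
{\it Step 1. A fixed solution.}
Let $\kappa=|\Im\nu|$ and $y=\sqrt x\,u-b_+e^{i\theta}-b_-e^{-i\theta}$. By (\ref{inf}) and (\ref{P3}), both $y$ and $y''+y$ are $O(x^{3\kappa-1})$. Taylor's formula on $[x,x+1]$ shows that $y'$ obeys the same bound. Therefore
\begin{equation}\label{pt}
g_\pm=\frac12b_\pm e^{\pm i\theta}+O(x^{3\kappa-1}),
\end{equation}
and in particular $f,f'=O(x^{\kappa-1/2})$. The first equation in (\ref{sys}) is linear in $K$, with integrable coefficients of size $O(x^{2\kappa-2})$. So $K=K_\infty+O(x^{2\kappa-1})$ for some constant $K_\infty$. Also $N=O(x^\kappa)$, so (\ref{e1}) and (\ref{e2}) hold with $\gamma=\kappa$.

We claim that $K_\infty=\nu$. Take a sign for which $|e^{\mp i\theta}|=x^{-\kappa}$. Then
\[
\psi_\pm e^{\mp i\theta}=\frac{b_\pm}2+O(x^{2\kappa-1}),\qquad
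\bigl(\psi_\pm e^{\mp i\theta}\bigr)'=\pm\frac{i(K_\infty-\nu)b_\pm}{2x}+O(x^{2\kappa-2}).
\]
These two formulae are compatible only if $(K_\infty-\nu)b_\pm=0$. If $b_\pm\neq0$, the claim follows. If $b_\pm=0$, then $\nu=\kappa=0$, and (\ref{e1}) and (\ref{pt}) give $K_\infty=-\lim g_+g_-=0$.

\medskip\noindent
{\it Step 2. Nearby solutions.}
Fix a point of $D$, and let $\nu_0$, $\kappa_0$ be the values of $\nu$, $\kappa$ there. Choose $\gamma$ with
\[
\kappa_0<\gamma<\frac{1+\kappa_0}3,\qquad\mbox{and put}\qquad \mu=\frac{\gamma-\kappa_0}2 .
\]
Note that $\gamma<\frac12$. For any solution and large $x$, as long as
\begin{equation}\label{boot}
N\le x^\gamma,\qquad |K-\nu_0|\le\mu,
\end{equation}
estimates (\ref{e1}) and (\ref{e2}) give, with a constant $A$ independent of the solution,
\[
|K'|\le Ax^{2\gamma-2},\qquad (N^2)'\le2\Bigl(\frac{\kappa_0+\mu}x+Ax^{2\gamma-2}\Bigr)N^2 .
\]
By Step 1, we can take $X$ so large that $AX^{2\gamma-1}<(1-2\gamma)\mu/2$ and that, at the chosen point,
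\[
N(X)<X^\gamma,\qquad |K(X)-\nu_0|<\mu/2 .
\]
The last two inequalities persist in a neighborhood $U$ of that point. For parameters in $U$, while (\ref{boot}) holds, $Nx^{-\gamma}$ does not increase and $|K-K(X)|<\mu/2$. So neither inequality in (\ref{boot}) can become an equality. Meanwhile $f$ and $f'$ remain small, so the solution of (\ref{feq}) meets no singularity. Thus it exists for all $x\ge X$, is holomorphic in the parameters, and satisfies (\ref{boot}), (\ref{e1}) and (\ref{e2}) uniformly in $U$.

\medskip\noindent
{\it Step 3. The uniform estimate.}
At each point of $U$ we have $u=4\arctan f\to0$, so Step 1 applies and $K\to\nu$. By (\ref{e1}), $K=\nu+O(x^{2\gamma-1})$ uniformly. Now (\ref{e2}) gives
\[
\bigl(\psi_\pm e^{\mp i\theta}\bigr)'=O\bigl(x^{3\gamma-2\pm\Im\nu}\bigr).
\]
Take a sign with $\pm\Im\nu_0\le0$. Since $3\gamma-\kappa_0<1$, we can shrink $U$ so that $3\gamma\pm\Im\nu\le1-\varepsilon$ and $|\Im\nu|\le\gamma$ on it, for some $\varepsilon>0$. Then $\psi_\pm e^{\mp i\theta}$ converges with uniform error $O(x^{-\varepsilon})$. By (\ref{e1}) the same is true of $g_\pm e^{\mp i\theta}$, and by (\ref{pt}) the limit is $b_\pm/2$. This is (\ref{g}) for the chosen sign.

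If $\Im\nu_0=0$, both signs are covered. Otherwise $b_+b_-=-4\nu$ is bounded away from zero near the chosen point. The estimate for the other sign then follows by division from $g_+g_-=\frac14b_+b_-+O(x^{2\gamma-1})$, which is part of (\ref{e1}). \qed

\end{document}
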